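\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\setlist[enumerate]{leftmargin=*,label=(\roman*),ref=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Sharp Peierls bounds for subcritical bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
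\maketitle

\begin{abstract}
Subcritical bootstrap percolation models are known to have a positive critical probability. We prove an explicit lower bound, valid for all such models in all dimensions, which is inversely proportional to a weighted count of the lattice points in a cone. This dependence is optimal, whereas the bound of Hartarsky and Szab\'o is exponentially small in the size of the cone. The same Peierls argument is exact to first order in high dimension: the smallest critical probability of a subcritical nearest-neighbour model on $\Z^d$ is $(1+o(1))(4/27)^{d-1}$. We obtain the corresponding asymptotics for rules of any fixed range along the coordinate axes.
\end{abstract}
\noindent\textbf{MSC2020:} Primary 60K35; Secondary 60C05, 82C20\\
\textbf{Keywords:} bootstrap percolation, critical probability, Toom contour, high dimension, Toom rule

\section{Introduction}
In bootstrap percolation, which goes back to Chalupa, Leath and Reich \cite{CLR}, an infection spreads from a random initial set according to a deterministic monotone local rule. The models of this kind on $\Z^d$ have been divided into universality classes \cite{BSU,BBPS,BBMS,BBMS2}. Only the subcritical ones resist an infection of small positive density.

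For monotone cellular automata with noise, the corresponding result is Toom's stability theorem \cite{Toom}. Hartarsky \cite{H22} related the two subjects. Hartarsky and Szab\'o \cite{HS} then used Toom's contours, in the form developed by Swart, Szab\'o and Toninelli \cite{SST1}, to give an explicit lower bound on the critical probability of every subcritical model. Our aim is to find the correct quantitative form of their theorem. We prove a Peierls bound that is matched by upper bounds in two regimes: up to a constant factor in each fixed dimension, and up to a factor $1+o(1)$ as the dimension grows.

\subsection{Bootstrap percolation}
Let $d\ge2$, and write $o$ for the origin and $e_1,\dots,e_d$ for the standard basis of $\Z^d$. An \emph{update family} $\cU$ is a finite collection of finite subsets of $\Z^d\setminus\{o\}$, called \emph{rules}. The sites of a set $X\subset\Z^d$ are infected initially. A site $x$ becomes infected, forever, once $x+U$ is infected for some $U\in\cU$. The set of eventually infected sites is denoted by $[X]$. Under $\bbP_p$ each site lies in $X$ independently with probability $p$, and
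\[\pc(\cU):=\inf\left\{p\in[0,1]:\bbP_p\left([X]=\Z^d\right)=1\right\}.\]
A unit vector $u$ is \emph{stable} if no rule is contained in $\{x:\langle x,u\rangle<0\}$. The family is \emph{subcritical} if every open hemisphere meets the interior of the set of stable directions.

Subcritical families have $\pc>0$. This was proved by multi-scale arguments in \cite{BBPS} for $d=2$ and in \cite{BBMS} for all $d$, and by a contour argument in \cite{HS}. The last proof uses the following structure.

\begin{defi}[Polar system]
Let $\sigma\ge2$ and $\Sigma:=\{1,\dots,\sigma\}$. A \emph{polar system} for $\cU$ consists of non-empty finite sets $A_s\subset\Z^d$ and linear forms $L_s:\R^d\to\R$, for $s\in\Sigma$, such that each $A_s$ meets every rule, $L_s>0$ on $A_s$, and $\sum_{s\in\Sigma}L_s=0$.
\end{defi}

By \cite[Lemma 2.1]{HS}, every subcritical family has a polar system with $\sigma\le d+1$. Set $A:=\bigcup_sA_s$, and call the elements of $F:=(A-A)\setminus\{o\}$ \emph{forks}. Let the \emph{cone} $C_s$ be the set of finite sums of elements of $A_s$, including $o$. For $I\subset\Sigma$ write $L_I:=\sum_{s\in I}L_s$, and define
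\[\Phi_I:=\sum_{f\in F}e^{L_I(f)},\qquad\Psi:=\frac12\sum_{I\subset\Sigma}\Phi_I,\qquad\zeta:=\max_{s\in\Sigma}\sum_{x\in C_s}e^{-L_s(x)}.\]

\begin{thm}\label{T:general}
For every subcritical family $\cU$ and every polar system for it,
\[\pc(\cU)\ge\frac1{4\Psi\zeta}.\]
\end{thm}

To compare this with \cite{HS}, set
\[R:=-\sum_{s\in\Sigma}\min_{A}L_s,\qquad\Lambda:=\frac{R}{\min_{s}\min_{A_s}L_s},\qquad\nu:=\max_s|A_s|.\]
The lower bound obtained in \cite[Section 5]{HS} is at most $\nu^{-\Lambda}$. Now $L_I(a-b)=-L_{\Sigma\setminus I}(a)-L_I(b)\le R$ for $a,b\in A$. After all the forms are multiplied by $\nu/R$, we therefore have $\Psi\le2^{\sigma-1}|A|^2e^\nu$ and $\zeta\le(1-e^{-\nu/\Lambda})^{-\nu}\le(1+\Lambda/\nu)^\nu$. So Theorem~\ref{T:general} gives
\[\pc(\cU)\ge2^{-\sigma-1}|A|^{-2}(e+e\Lambda/\nu)^{-\nu},\]
which is polynomial in $\Lambda$ instead of exponential. The dependence on $\zeta$ cannot be improved in any dimension, as is shown by the families
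\[\cU_M:=\left\{\{Me_s,e_t\}:1\le s,t\le d,\ s\neq t\right\}.\]

\begin{thm}\label{T:optimal}
For all $d\ge2$ and $M\ge1$ the family $\cU_M$ is subcritical and has a polar system with $\Psi\le2^{d+1}d^2e^{2d}$ and $M^{d-1}\le\zeta\le(2M)^{d-1}$. Moreover, $\pc(\cU_M)\le M^{1-d}$. Thus, for fixed $d$, Theorem~\ref{T:general} determines $\pc(\cU_M)$ up to a constant factor.
\end{thm}

We next ask how the critical probability depends on the dimension. Call $\cU$ \emph{axial of range $r$} if all its rules are contained in $\{ke_i:1\le|k|\le r,\ 1\le i\le d\}$. The nearest-neighbour families are those with $r=1$. Let $\pi(d,r)$ be the smallest critical probability of a subcritical axial family of range $r$ on $\Z^d$. Our main result determines it, including the constant.

\begin{thm}\label{T:dimension}
For every fixed $r\ge1$, as $d\to\infty$,
\[\pi(d,r)=(1+o(1))\left(\frac{(2r)^{2r}}{(2r+1)^{2r+1}}\right)^{d-1}.\]
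In particular, every subcritical nearest-neighbour family has $\pc\ge(1-o(1))(4/27)^{d-1}$, and this is best possible. The critical probability of
\[\cU^\star:=\left\{\{e_s,e_t\}:s\ne t\right\}\cup\left\{\{je_s,-ke_s\}:1\le s\le d,\ 1\le j,k\le r\right\}\]
has the same asymptotics as $\pi(d,r)$.
\end{thm}

For $\cU^\star$ with $r=1$, the polar system of Section~\ref{sec:Peierls} has $\nu=d$ and $\Lambda=d(d-1)$, so the bound of \cite{HS} is then below $d^{-d(d-1)}$.

Theorems~\ref{T:optimal} and~\ref{T:dimension} concern worst cases. We do not claim that Theorem~\ref{T:general} is sharp for each individual family, since it sees $\cU$ only through a polar system. As an illustration, consider directed triangular bootstrap percolation (DTBP), whose rules are the two-element subsets of $\{(1,0),(0,1),(-1,-1)\}$. The lower bounds $10^{-101}$ and $2.8\cdot10^{-6}$ were proved in \cite{BBPS} and \cite{HS} respectively, while simulations suggest $\pc\approx0.118$ \cite{BBPS}.

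\begin{cor}\label{C:DTBP}
DTBP satisfies $\pc\ge1/972$.
\end{cor}

\subsection{Perturbed cellular automata}
Under Toom's North-East-Center rule, each site of $\Z^2$ adopts the majority state among itself and its northern and eastern neighbours. It is then set to $0$ with probability $p$. Let $\pc^{\mathrm{NEC}}$ be the supremum of the $p$ for which the density of $1$s stays bounded away from zero when all sites start in state $1$. By \cite[Proposition 3.1]{H22} and a change of basis, $\pc^{\mathrm{NEC}}=\pc(\cU_1)$ for $d=3$. Our general results therefore apply to it.

\begin{cor}\label{C:NEC}
We have $1/972\le\pc^{\mathrm{NEC}}\le1/9$.
\end{cor}

This may be compared with the lower bound $1/12000$ and the numerical value $0.053$ in \cite{SST2}, and with the upper bound $0.2452$ in \cite[Remark 1.5]{HS}. We have not tried to optimise the constants in either corollary.

The lower bounds rest on Toom's idea \cite{Toom} of following one pole for each form $L_s$ through clusters joined by forks. We use the vocabulary of Berman and Simon \cite{BS} and G\'acs \cite{Gacs}. Merging clusters one pair at a time is in the spirit of Aizenman and Lebowitz \cite{AL}, and the weights $e^{-L_s}$ were used for Toom contours in \cite{SST2}. Our contours differ from the earlier ones in three ways. They record only initially infected sites, so a walk is counted by its endpoints. A cluster consisting of one site is attached without any walk, which makes Theorem~\ref{T:general} linear in $\zeta$. Finally, successive attachments of single sites are summed as a geometric series, whose radius of convergence gives the constant in Theorem~\ref{T:dimension}.

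For the upper bounds we grow an infected cone along directed chains of infected sites. The chains are found by the second moment method, as for oriented percolation in high dimension \cite{CD}, with a barrier of the kind used for branching random walks \cite{AR}.

\section{Preliminaries}\label{sec:prelim}
We first describe the subcritical axial families. For $\omega\in\{-1,1\}^d$ let
\[A(\omega):=\{k\omega_ie_i:1\le k\le r,\ 1\le i\le d\}.\]
Say that $\omega$ is \emph{stable} if $A(\omega)$ meets every rule.

\begin{lem}\label{L:axial}
An axial family of range $r$ is subcritical if and only if each coordinate takes both signs among the stable $\omega$.
\end{lem}
\begin{proof}
The directions without zero coordinates form a dense open subset of the sphere, and such a direction is stable exactly when its sign vector is. Considering the hemispheres centred at $\pm e_i$ gives the ``only if'' part. Conversely, given a hemisphere with centre $v$, choose $i$ and a stable $\omega$ with $\omega_iv_i>0$. The directions with sign vector $\omega$ that are close to $\omega_ie_i$ form an open set of stable directions in that hemisphere.
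\end{proof}

For $\cU_M$ and $\cU^\star$, every $\omega$ with exactly one negative coordinate is stable. Hence these families are subcritical.

Now fix $\cU$, a polar system and $p$. Write $I^c:=\Sigma\setminus I$ and $\Phi_s:=\Phi_{\{s\}}$. Since $F=-F$ and $L_{I^c}=-L_I$, we have $\Phi_I=\Phi_{I^c}$, so $\Psi=\sum_{I\ni1}\Phi_I$. On $\Z^d$ define
\[g_s:=e^{-L_s}\mathbf 1_{C_s},\qquad\varphi_s:=e^{-L_s}\mathbf 1_F,\qquad w_s:=\sum_{n\ge0}g_s*(p\varphi_s*g_s)^{*n},\]
where $*$ is convolution. Set $\rho_s:=\|p\varphi_s*g_s\|_1=p\Phi_s\|g_s\|_1$. Note that $\|g_s\|_\infty=1$ and $\|g_s*g_s\|_\infty\le\|g_s\|_2^2$. If $\rho_s<1$, Young's inequality gives, for $k\in[1,\infty]$,
\begin{equation}\label{eq:w}
\|w_s\|_k\le\frac{\|g_s\|_k}{1-\rho_s},\qquad\qquad\|w_s\|_\infty\le1+\frac{p\Phi_s\|g_s\|_2^2}{1-\rho_s}.
\end{equation}
For non-empty $J\subset\Sigma$ let
\[\kappa_J:=\sup_{y\in(\Z^d)^J}\sum_{x\in\Z^d}\prod_{s\in J}w_s(x+y_s).\]
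By H\"older's inequality, for any non-empty $J'\subset J$,
\begin{equation}\label{eq:holder}
\kappa_J\le\prod_{s\in J'}\|w_s\|_{|J'|}\prod_{s\in J\setminus J'}\|w_s\|_\infty.
\end{equation}

\section{Clusters}
In this section and the next, $X\subset\Z^d$ is deterministic. Two disjoint sets $K',K''$ are \emph{adjacent} if $a-b\in F$ for some $a\in K'$ and $b\in K''$.

\begin{defi}[Cluster]\label{D:cluster}
The \emph{clusters} are the finite sets generated by the following operations.
\begin{enumerate}
\item\label{c1} If $x\in X$, then $\{x\}$ is a cluster.
\item\label{c2} If $K$ is a cluster, $x\notin K$, and $x+A_s$ meets $K$ for every $s\in\Sigma$, then $K\cup\{x\}$ is a cluster.
\item\label{c3} The union of two disjoint adjacent clusters is a cluster.
\end{enumerate}
\end{defi}

No vector belongs to all the $A_s$, because $\sum_sL_s=0$. Therefore operation \ref{c2} applies only when $|K|\ge2$.

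\begin{lem}\label{L:cluster}
If $[X]=\Z^d$, then for all $f\in F$ and $n\ge1$ some cluster contains both $o$ and $nf$.
\end{lem}
\begin{proof}
There are distinct sites $x_1,\dots,x_k$, including $o,f,\dots,nf$, such that for each $j$ either $x_j\in X$ or $x_j+U\subset\{x_1,\dots,x_{j-1}\}$ for some rule $U$. We show by induction that $\{x_1,\dots,x_j\}$ can be partitioned into pairwise non-adjacent clusters.

If $x_j\in X$, add the cluster $\{x_j\}$. Otherwise choose $a_s\in U\cap A_s$ for each $s$. Any two of the sites $x_j+a_s$ are equal or differ by a fork, so they all lie in one cluster of the partition. Add $x_j$ to that cluster by \ref{c2}. In either case, then merge adjacent clusters for as long as possible.

In the final partition, $o,f,\dots,nf$ lie in the same cluster.
\end{proof}

\section{Contours}
We now extract from each cluster a subset of $X$ whose possible shapes can be counted. The indices $s\in\Sigma$ are called \emph{charges}.

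\begin{defi}[Wall]
An \emph{$s$-wall from $v$ to $y$} is a set that can be enumerated as $z_1,\dots,z_n$, with $n\ge0$, so that on setting $z_{n+1}:=y$ we have
\[z_1\in v+C_s,\qquad z_{j+1}\in z_j+F+C_s\quad(1\le j\le n).\]
\end{defi}

In particular, the empty set is an $s$-wall from $v$ to $y$ when $y\in v+C_s$. Walls resemble the dual paths of Lipschitz percolation \cite{DDGHS}: they move freely inside a cone, and use one infected site for each fork. Two properties are immediate.
\begin{enumerate}[label=(W\arabic*),ref=(W\arabic*)]
\item\label{w1} If $c\in C_s$, then an $s$-wall from $v+c$ to $y$ is an $s$-wall from $v$ to $y$.
\item\label{w2} If $W$ is an $s$-wall from $a$ to $y$, $b\notin W$ and $a-b\in F$, then $W\cup\{b\}$ is an $s$-wall from $b$ to $y$.
\end{enumerate}

The next two notions are defined together, by recursion on the number of sites.

\begin{defi}[Piece and core]\label{D:core}
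Let $J\subset\Sigma$ and $a\in\Z^d$. A \emph{$J$-piece at $a$ with ends $(y_s)_{s\in J^c}$} is one of the following:
\begin{itemize}
\item the set $\{a\}$, with all ends equal to $a$, which we call \emph{trivial};
\item provided that $J\ne\varnothing$, a disjoint union of a core with ends $(y_s)_{s\in\Sigma}$, for some $(y_s)_{s\in J}$, and of an $s$-wall from $a$ to $y_s$ for each $s\in J$.
\end{itemize}
A \emph{core with ends $(y_s)_{s\in\Sigma}$} is a disjoint union of an $I^c$-piece at $a$ with ends $(y_s)_{s\in I}$ and an $I$-piece at $b$ with ends $(y_s)_{s\in I^c}$, where $1\in I\subset\Sigma$ and $a-b\in F$. We require that if exactly one of the two pieces is trivial, then the other is a $J$-piece with $|J|\ge2$.
\end{defi}

\begin{defi}[Contour]
A \emph{contour with poles $v=(v_s)_{s\in\Sigma}$} is a disjoint union of a core with some ends $(y_s)_{s\in\Sigma}$ and of an $s$-wall from $v_s$ to $y_s$ for each $s\in\Sigma$.
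\end{defi}

\begin{lem}[Presence of a contour]\label{L:contour}
If $K$ is a cluster with $|K|\ge2$ and $v\in K^\Sigma$, then $K\cap X$ contains a contour with poles $v$.
\end{lem}
\begin{proof}
We use induction on $|K|$. Suppose first that $K=K'\cup\{x\}$ as in Definition~\ref{D:cluster}\ref{c2}, so that $|K'|\ge2$. Replace each pole $v_s$ equal to $x$ by a site of $(x+A_s)\cap K'$. The induction hypothesis and \ref{w1} give the contour.

Otherwise $K$ is a disjoint union of clusters $K'\ni a$ and $K''\ni b$ with $a-b\in F$, named so that $v_1\in K'$. Let $I:=\{s:v_s\in K'\}$ and set
\[v'_s:=\begin{cases}v_s&s\in I,\\a&s\in I^c,\end{cases}\qquad\qquad v''_s:=\begin{cases}b&s\in I,\\v_s&s\in I^c.\end{cases}\]
Either $K'=\{a\}\subset X$, or by induction $K'\cap X$ contains a contour $Y'$ with poles $v'$. Likewise, either $K''=\{b\}\subset X$, or $K''\cap X$ contains a contour $Y''$ with poles $v''$. We treat three cases directly.
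\begin{itemize}
\item If $|K'|\ge2$ and $I=\Sigma$, take $Y'$.
\item If $|K'|\ge2$, $K''=\{b\}$ and $I^c=\{s\}$, add $b$ to the $s$-wall of $Y'$, using \ref{w2}.
\item If $K'=\{a\}$, $|K''|\ge2$ and $I=\{1\}$, add $a$ to the $1$-wall of $Y''$ in the same way.
\end{itemize}
In all other cases we build a new core. If $|K'|\ge2$, remove from $Y'$ its walls with charges in $I$, leaving an $I^c$-piece at $a$. If $K'=\{a\}$, take the trivial piece. In the same way, removing the walls with charges in $I^c$ from $Y''$, or taking $\{b\}$, gives an $I$-piece at $b$.

The two pieces are disjoint. Since the three cases above are excluded, they satisfy the requirements of Definition~\ref{D:core}, so their union is a core. The removed walls lead from the poles $v_s$ to its ends. On the side of a trivial piece the poles coincide with the ends, and we use empty walls.
\end{proof}

\section{Peierls bounds}\label{sec:Peierls}
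All our lower bounds follow from one criterion.

\begin{prop}[Peierls criterion]\label{P:Peierls}
Suppose that $\rho_s<1$ for all $s\in\Sigma$, and that some $H>0$ satisfies
\begin{equation}\label{eq:criterion}
\Psi p^2+pH\sum_{|J|\ge2}\Phi_J\kappa_J+H^2\sum_{1\in I\ne\Sigma}\Phi_I\kappa_I\kappa_{I^c}\le H,
\end{equation}
where $I$ and $J$ range over subsets of $\Sigma$. Then $\pc(\cU)\ge p$.
\end{prop}

We postpone the proof to the end of the section and first derive the lower bounds.

\begin{proof}[Proof of Theorem~\ref{T:general}]
Take $p:=1/(4\Psi\zeta)$ and $H:=p/\zeta$, and let $\alpha:=p\zeta\sum_s\Phi_s$. Since $p\zeta\sum_{J\subset\Sigma}\Phi_J=1/2$, we have
\[\sum_s\rho_s\le\alpha\le\frac12,\qquad p\zeta\sum_{|J|\ge2}\Phi_J\le\frac12-\alpha.\]
By \eqref{eq:w} and \eqref{eq:holder} with $|J'|=1$, we have $\kappa_J\le\zeta\prod_{s\in J}(1-\rho_s)^{-1}$. Hence $\kappa_J\le\zeta/(1-\alpha)$ and $\kappa_I\kappa_{I^c}\le\zeta^2/(1-\alpha)$. The left side of \eqref{eq:criterion}, divided by $H$, is therefore at most
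\[\frac14+\frac{1/2-\alpha}{1-\alpha}+\frac{1/4}{1-\alpha}\le1.\qedhere\]
\end{proof}

\begin{proof}[Proof of the bounds on $\Psi$ and $\zeta$ in Theorem~\ref{T:optimal}]
Take $\sigma=d$, $A_s:=\{e_t,Me_t:t\ne s\}$ and $L_s(x):=(\sum_ix_i-dx_s)/M$. This is a polar system for $\cU_M$. We have $|F|\le4d^2$ and $|L_I|\le d$ on $A$, which gives the bound on $\Psi$. Moreover $\zeta=(1-e^{-1/M})^{1-d}$ and $M\le(1-e^{-1/M})^{-1}\le M+1$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Corollaries~\ref{C:DTBP} and~\ref{C:NEC}]
In both models the rules are the pairs among three vectors $a_1,a_2,a_3$. Take $A_s:=\{a_t:t\ne s\}$. Let $L_s$ equal $\log2$ on $A_s$ and $-2\log2$ at $a_s$, which for DTBP is consistent with the relation $a_1+a_2+a_3=o$. Then $\zeta=4$ and $\Phi_\varnothing=\Phi_\Sigma=6$. For the other six sets, $\Phi_I=2\cdot8+2+2/8$. Thus $\Psi=243/4$ and $4\Psi\zeta=972$.
\end{proof}

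For Theorem~\ref{T:dimension} we use the notation
\begin{equation}\label{eq:pstar}
\ell:=2r,\qquad\theta:=\frac\ell{\ell+1}\ge\frac23,\qquad p_\star:=\left(\theta^\ell(1-\theta)\right)^{d-1}.
\end{equation}
The theorem asserts that $\pi(d,r)\sim p_\star$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{T:dimension}]
Fix $\eps\in(0,1)$ and let $p:=(1-\eps)p_\star$. Let $\cU$ be subcritical and axial of range $r$. All the estimates below are uniform in $\cU$, and $d$ is large.

\emph{The polar system.} By Lemma~\ref{L:axial} we may choose stable vectors $\omega^1,\dots,\omega^\sigma$ among which each coordinate takes both signs, and such that none of them can be dropped. Let $n_{s,i}$ be the number of $t$ with $\omega^t_i=\omega^s_i$. Call $i$ \emph{private} for $s$ if $n_{s,i}=1$, and let $k_s$ be the number of such $i$. Minimality gives $k_s\ge1$. If $\sigma\ge3$, each coordinate is private for at most one $s$. So in all cases $\sigma\le d$, and $n_{s,i}\le\sigma-1\le d-1$. Set
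\[\mu:=(d-1)\log\frac1\theta,\qquad A_s:=A(\omega^s),\qquad L_s(x):=\mu\sum_{i=1}^d\frac{\omega^s_ix_i}{n_{s,i}}.\]
This is a polar system, and its cones are orthants. We have $p_\star e^{\ell\mu}=(1-\theta)^{d-1}$, $|F|\le\ell^2d^2$ and $|L_J(e_i)|\le\mu$ for all $J$ and $i$. Hence
\begin{equation}\label{eq:basic}
\Phi_J\le\ell^2d^2e^{\ell\mu},\qquad\|g_s\|_k^k=\prod_{i=1}^d\left(1-e^{-k\mu/n_{s,i}}\right)^{-1}\le(1-\theta^k)^{-d}.
\end{equation}
If $\sigma\le4$, then $\zeta=1+o(1)$. Theorem~\ref{T:general} then gives $\pc\ge e^{-\ell\mu}/(64\ell^2d^2)>p_\star$. So we assume that $\sigma\ge5$.

\emph{The walls.} Every fork is a sum of two elements of $A$. Exactly $k_s$ elements $a\in A$ have $L_s(a)=r\mu$, and the others have $L_s(a)\le(r-1/2)\mu$. Therefore
\[\Phi_s\le e^{\ell\mu}\left(\frac{k_s(k_s+1)}2+o(1)\right),\qquad\|g_s\|_1\le(1+o(1))(1-\theta)^{k_s-d}.\]
Since $1-\theta\le1/3$ and $k(k+1)/2\le3^{k-1}$ for $k\ge1$, we obtain
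\[\rho_s\le(1-\eps+o(1))\,\frac{k_s(k_s+1)}2\,(1-\theta)^{k_s-1}\le1-\frac\eps2.\]

\emph{The cores.} Write $\lesssim$ for an inequality up to a factor $Cd^C$, where $C$ depends only on $r$ and $\eps$. By \eqref{eq:basic}, $p\Phi_J\lesssim(1-\theta)^d$. The second bound in \eqref{eq:w} gives $\|w_s\|_\infty\le1+O(d^2(1+\theta)^{-d})$, so any product of at most $d$ such norms is bounded. Applying \eqref{eq:holder} with $|J'|=k:=\min(|J|,3)$, and the first bound in \eqref{eq:w}, we get
\[\kappa_J\lesssim(1-\theta^k)^{-d}.\]
Let $\beta:=2(1-\theta)/(1-\theta^3)=2/(1+\theta+\theta^2)\le18/19$. There are at most $d^2$ sets $J$ of size two, and at most $2^d$ larger ones. So
\[p\sum_{|J|=1}\Phi_J\kappa_J\lesssim1,\qquad p\sum_{|J|\ge2}\Phi_J\kappa_J\lesssim(1+\theta)^{-d}+\beta^d.\]
Take $H:=2\Psi p^2\lesssim2^d(1-\theta)^dp$. As $\sigma\ge5$, one of $I$ and $I^c$ has at least three elements. Consequently
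\[H\sum_{1\in I\ne\Sigma}\Phi_I\kappa_I\kappa_{I^c}\lesssim\frac{2^d(1-\theta)^d}{(1-\theta^3)^d}\;p\sum_{J\ne\varnothing}\Phi_J\kappa_J\lesssim\beta^d.\]
The left side of \eqref{eq:criterion} is thus $(1/2+o(1))H$. Proposition~\ref{P:Peierls} gives $\pc(\cU)\ge(1-\eps)p_\star$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Peierls}]
Give a finite set $Y$ the weight $p^{|Y|}$, which is multiplicative over disjoint unions. By the definition of $w_s$, the total weight of the $s$-walls from $v$ to $y$ is at most
\begin{equation}\label{eq:wallweight}
e^{L_s(y-v)}w_s(y-v).
\end{equation}
For $y\in(\Z^d)^\Sigma$, let $h_n(y)$ be $\exp(\sum_sL_s(y_s))$ times the total weight of the cores with ends $y$ and at most $n$ sites. Since $\sum_sL_s=0$, the function $h_n$ is unchanged when all the $y_s$ are translated by the same vector. Set $H_n:=\sum_{y:y_1=o}h_n(y)$. Splitting $y$ into a translation and a tuple with $y_1=o$, we see that for all $v$ and all non-empty $J$,
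\begin{equation}\label{eq:attach}
\sum_yh_n(y)\prod_{s\in J}w_s(y_s-v_s)\le H_n\kappa_J.
\end{equation}

We claim that $H_n\le H$ for all $n$. Cores have at least two sites, so $H_1=0$. For the induction step, define the \emph{tilted weight} of a $J$-piece at $a$ with ends $(y_s)_{s\in J^c}$ to be its weight times $\exp(\sum_{s\in J^c}L_s(y_s-a))$. The trivial piece has tilted weight $p$. By \eqref{eq:wallweight} and \eqref{eq:attach}, the non-trivial $J$-pieces at $a$ with at most $n$ sites have total tilted weight at most $H_n\kappa_J$, when summed over all ends.

Consider a core with at most $n+1$ sites, built from $I$, $a$ and $b$ as in Definition~\ref{D:core}. Both of its pieces have at most $n$ sites, and
\[\sum_{s\in\Sigma}L_s(y_s)=\sum_{s\in I}L_s(y_s-a)+\sum_{s\in I^c}L_s(y_s-b)+L_I(a-b).\]
So its contribution to $h_{n+1}(y)$ is $e^{L_I(a-b)}$ times the product of the tilted weights of the pieces. By translation invariance, summing over $a$ and over $y$ with $y_1=o$ is the same as fixing $a=o$ and summing over all $y$. The sum over $b$ gives the factor $\Phi_I$. Distinguishing which pieces are trivial, we obtain
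\[H_{n+1}\le\sum_{I\ni1}\Phi_I\left(p^2+pH_n\kappa_I\mathbf 1_{|I|\ge2}+pH_n\kappa_{I^c}\mathbf 1_{|I^c|\ge2}+H_n^2\kappa_I\kappa_{I^c}\mathbf 1_{I\ne\Sigma}\right),\]
where a term whose indicator vanishes is omitted. Since $\Phi_I=\Phi_{I^c}$, this is the left side of \eqref{eq:criterion} with $H_n$ in place of $H$. The claim follows.

A union bound, together with \eqref{eq:wallweight} and \eqref{eq:attach} for $J=\Sigma$, now gives
\begin{equation}\label{eq:decay}
\bbP_p\left(X\text{ contains a contour with poles }v\right)\le H\kappa_\Sigma\exp\Big(-\sum_{s\in\Sigma}L_s(v_s)\Big).
\end{equation}
Pick $a\in A_1$. As $L_1(a)>0$, some $t$ has $L_t(a)<0$. For $a'\in A_t$, the fork $f:=a'-a$ satisfies $L_t(f)>0$. Take $v_t:=nf$ and $v_s:=o$ for $s\ne t$. Lemmas~\ref{L:cluster} and~\ref{L:contour} and \eqref{eq:decay} give
\[\bbP_p\left([X]=\Z^d\right)\le H\kappa_\Sigma e^{-nL_t(f)}\]
for every $n$. Hence this probability is zero.
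\end{proof}

\begin{rem}
The proof uses only that $\bbP(Y\subset X)\le p^{|Y|}$ for all finite $Y$. So all our lower bounds hold for dependent initial conditions with this property.
\end{rem}

\section{Upper bounds}\label{sec:upper}
Let $m:=d-1$ and $p>0$, and let $\ell$ be a positive integer. A \emph{chain} of length $n$ is a sequence $o=\xi_0\le\xi_1\le\dots\le\xi_n$ in $\Z^m$, for the coordinatewise order. It is \emph{open} if $(\xi_j,(j-1)\ell)\in X$ for $1\le j\le n$. Let $T_n$ be the minimum of $\|\xi_n\|_1$ over open chains. Choosing the shortest possible step at each level shows that $T_n\le\tau_1+\dots+\tau_n$, where the $\tau_j$ are independent, have the law of $T_1$, and satisfy
\begin{equation}\label{eq:greedy}
\bbP_p(\tau_j>k)=(1-p)^{\binom{k+m}m}\le\exp\left(-p\left(\frac{k+1}m\right)^m\right).
\end{equation}
In particular, $T_n$ has an exponential tail.

\begin{prop}[Growth criterion]\label{P:growth}
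Let $M$ divide $\ell$. Suppose that $\cU\supset\cU_M$, and that $jMe_s\in[\{o,\ell e_s\}]$ for all $s$ and all integers $0\le j\le\ell/M$. If $\E_p[T_n]<\ell mn$ for some $n$, then $\pc(\cU)\le p$.
\end{prop}
\begin{proof}
\emph{Long chains.} Choose uniformly one of the open chains attaining $T_n$. By symmetry, each coordinate of its endpoint has mean $\E_p[T_n]/m$. This is less than $(\ell-\eta)n$ for some $\eta\in(0,\ell)$. Repeat from that endpoint with the next $n$ levels, and so on. The successive displacements are i.i.d.\ with exponential tails. By Cram\'er's theorem there is $c>0$ such that, for all large multiples $N$ of $n$, with probability at least $1-e^{-cN}$,
\begin{equation}\label{eq:longchain}
\text{some open chain of length $N$ has all coordinates of $\xi_N$ at most }q:=\lfloor(\ell-\eta)N\rfloor.
\end{equation}

\emph{The cone.} Define the \emph{depth} of $x\in\Z^d$ as $D(x):=-\sum_ix_i$, and set
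\[\delta:=\frac\eta{d^2\ell},\qquad\gamma:=\frac1d-\delta>0,\qquad V:=\{x\in\Z^d:x_i\le-\gamma D(x)\text{ for all }i\}.\]
The sites of $V$ have non-negative depth, and $O(D^m)$ of them have depth $D\ge1$. For $x\in V$ of large depth $D$, fix $s$ with $x_s\le-D/d$. Let $N$ be the largest multiple of $n$ with $d\ell N\le\delta D/2$. Let $E_x$ be the event \eqref{eq:longchain} with the origin moved to $x$ and with $e_s$ in the role of $e_d$. We claim that if $E_x$ occurs and all sites of $V$ of depth less than $D$ are in $[X]$, then $x\in[X]$.

On $E_x$ there is a path from $x$ to
\[x^*:=x+N\ell e_s+q\sum_{t\ne s}e_t\]
that consists of unit steps $z\to z+e_t$ with $t\ne s$, and of jumps $z\to z+\ell e_s$ with $z\in X$. Let $D^*:=D(x^*)$. Then $D-D^*=N\ell+mq$, so
\[dq+\eta N\le D-D^*\le d\ell N.\]
The \emph{column} of a site $z$ of the path is the set of sites $z+jMe_s$, $j\ge0$, whose depth exceeds $D^*-M$. Its \emph{top} $w$ is its element of least depth, so that $D^*-M<D(w)\le D^*$.

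We check that $w\in V$. The choice of $\delta$ gives $\gamma(D-D^*)\ge q+\eta N/d-\delta d\ell N=q$. Hence, for $t\ne s$,
\[w_t\le x_t+q\le-\gamma D+q\le-\gamma D^*.\]
Also, since $M\le\delta D/2$ for large $D$,
\[w_s\le x_s+(D-D^*)+M\le-D/d+\delta D=-\gamma D\le-\gamma D^*.\]
As $-\gamma D^*\le-\gamma D(w)$, we have $w\in V$. So all tops are in $[X]$.

We now go backwards along the path and show that every column is contained in $[X]$. The column of $x^*$ consists of its top. Consider a step $z\to z+e_t$, and a site $u$ of the column of $z$ other than the top. Then $u+Me_s$ is in the column of $z$, and $u+e_t$ is in the column of $z+e_t$. So the rule $\{Me_s,e_t\}$ infects the column of $z$ site by site, starting from the top. For a jump, both $z$ and $z+\ell e_s$ are in $[X]$. By hypothesis, so are the sites of the column between them. The rest of the column of $z$ is the column of $z+\ell e_s$. This proves the claim.

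\emph{Conclusion.} For large $D_0$, a union bound shows that with positive probability $E_x$ occurs for all $x\in V$ of depth greater than $D_0$. By the Harris inequality, with positive probability $X$ also contains the finitely many sites of $V$ of depth at most $D_0$. The claim and induction on the depth then give $V\subset[X]$.

Let $\mathbf e:=e_1+\dots+e_d$. The shift by $\mathbf e$ is ergodic, so almost surely $k\mathbf e+V\subset[X]$ for some $k\ge0$. Since $-k\mathbf e\in V$, we get $o\in[X]$ almost surely. Hence $[X]=\Z^d$ almost surely.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{T:optimal}]
The family $\cU_M$ satisfies the hypotheses of Proposition~\ref{P:growth} with $\ell=M$. By \eqref{eq:greedy},
\[\E_p[T_1]\le\int_0^\infty e^{-p(u/m)^m}\,\mathrm du=mp^{-1/m}\,\Gamma(1+1/m)\le mp^{-1/m}.\]
This is less than $Mm$ whenever $p>M^{-m}$.
\end{proof}

Greedy chains are not enough for the constant in Theorem~\ref{T:dimension}. We need the following estimate.

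\begin{lem}[Short chains]\label{L:second}
Let $\ell$, $\theta$ and $p_\star$ be as in \eqref{eq:pstar}. Fix $\eps>0$ and let $p:=(1+\eps)p_\star$. For all large $d$ there is $n$ with $\E_p[T_n]<\ell mn$.
\end{lem}

\begin{proof}[Proof of the upper bound in Theorem~\ref{T:dimension}]
The family $\cU^\star$ is subcritical, is axial of range $r$, and contains $\cU_1$. Starting from $\{o,2re_s\}$, the rule $\{re_s,-re_s\}$ infects $re_s$. The rules $\{je_s,-ke_s\}$ then infect all the remaining sites between $o$ and $2re_s$. So Proposition~\ref{P:growth} applies with $M=1$ and $\ell=2r$. By Lemma~\ref{L:second}, $\pi(d,r)\le\pc(\cU^\star)\le(1+o(1))p_\star$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:second}]
Let $B:=\lceil(\log m)^2\rceil$ and $n:=B^2$. For a chain of length $n$ write $S_j:=\|\xi_j\|_1-\ell mj$. Let $\cA$ be the set of chains that satisfy
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
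\item\label{a1} $S_1=B$ and $S_n=-1$;
\item\label{a2} $S_j\ge B-(j-1)/(B-1)$ for $1\le j\le n$;
\item\label{a3} $S_j-S_{j-1}\ge-m^{2/3}$ for $1\le j\le n$.
\end{enumerate}
Let $Z$ be the number of open chains in $\cA$. We will show that $\bbP_p(Z=0)\le m^{-2}$.

\emph{A reference measure.} Let $Q$ be the law of a chain whose increments have i.i.d.\ geometric coordinates, equal to $k\ge0$ with probability $(1-\theta)\theta^k$. These coordinates have mean $\ell$, so $(S_j)$ is a centred random walk under $Q$. The $Q$-probability of a given initial segment $\xi_1,\dots,\xi_j$ is
\begin{equation}\label{eq:Q}
(1-\theta)^{mj}\theta^{\ell mj+S_j}=p^j(1+\eps)^{-j}\theta^{S_j}.
\end{equation}
In particular, all the chains in $\cA$ have the same $Q$-probability.

By the local central limit theorem, \ref{a1} has probability at least $c/(m\sqrt n)$, with $c=c(r)>0$. Given \ref{a1}, condition \ref{a2} says that the walk stays weakly above the chord from $(1,B)$ to $(n,-1)$. At least one cyclic rotation of the last $n-1$ increments has this property, so its conditional probability is at least $1/n$. By a Chernoff bound, \ref{a3} fails with probability at most $n\exp(-cm^{1/3})$. Thus $Q(\cA)\ge m^{-2}$ for large $m$.

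\emph{The second moment.} Two chains that agree at exactly $k$ of the indices $1,\dots,n$ are both open with probability $p^{2n-k}$. Since $Q$ is constant on $\cA$, Chebyshev's inequality gives
\begin{equation}\label{eq:var}
\bbP_p(Z=0)\le m^4\sum_{\varnothing\ne J\subset\{1,\dots,n\}}p^{-|J|}\,Q^{\otimes2}\left(\xi,\xi'\in\cA,\ \xi_j=\xi'_j\text{ for all }j\in J\right).
\end{equation}
Suppose first that $J=\{1,\dots,j\}$. By \eqref{eq:Q} and \ref{a2}, the summand is at most
\[(1+\eps)^{-j}\theta^{B-(j-1)/(B-1)}\le\theta^B,\]
because $\theta^{-1/(B-1)}\le1+\eps$ for large $m$.

Any other $J=\{j_1<\dots<j_k\}$ has a gap $j_i-j_{i-1}\ge2$, where $j_0:=0$. The two chains must have equal displacements across each gap, and different gaps are independent under $Q^{\otimes2}$. We assign one factor $1/p$ to each gap. By \ref{a3} and \eqref{eq:Q}, a gap of length one contributes at most $\theta^{-m^{2/3}}$.

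Convolution with a probability measure does not increase the $\ell^2$ norm. So across a gap of length at least two, the displacements are equal with probability at most $\chi^m$, where
\[\chi:=\sum_{k\ge0}\left((k+1)(1-\theta)^2\theta^k\right)^2=\frac{(1-\theta)(1+\theta^2)}{(1+\theta)^3}.\]
We have $\theta^\ell>1/e$. The function $(1+\theta^2)/(1+\theta)^3$ is decreasing and equals $39/125$ at $\theta=2/3$. Such a gap therefore contributes at most
\[\frac{\chi^m}p\le\left(\frac{1+\theta^2}{(1+\theta)^3\theta^\ell}\right)^m\le\left(\frac{39e}{125}\right)^m\le0.85^m.\]
Inserting these bounds in \eqref{eq:var}, we obtain for large $m$
\[\bbP_p(Z=0)\le m^4\left(n\theta^B+2^n\theta^{-nm^{2/3}}0.85^m\right)\le m^{-2}.\]

\emph{The expectation.} If $Z>0$, then $T_n\le\ell mn-1$. If $Z=0$, we use the greedy chain. Let $k_0:=6(\ell+1)m$. Since $p\ge(e(\ell+1))^{-m}$, the bound \eqref{eq:greedy} gives $\bbP_p(\tau_1>k)\le\exp(-2^mk/k_0)$ for $k\ge k_0$. Hence $\E_p[(\tau_1-k_0)_+]=o(1/n)$, and
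\[\E_p[T_n]\le\ell mn-1+nk_0\,\bbP_p(Z=0)+n\,\E_p[(\tau_1-k_0)_+]=\ell mn-1+o(1).\qedhere\]
\end{proof}

\appendix
\section{The North-East-Center rule and last passage percolation}
We prove the upper bound in Corollary~\ref{C:NEC} by applying Proposition~\ref{P:growth} to $\cU_1$, with $d=3$ and $\ell=M=1$.

For $x\in\Z^2$ with $x\ge o$, let $G(x)$ be the greatest length of an open chain whose endpoint is at most $x$. Set $G(x):=0$ for other $x$. Let $x\ge o$ and $g:=\max(G(x-e_1),G(x-e_2))$. In an open chain with endpoint at most $x$, all the terms of index greater than $g$ equal $x$. So $G(x)-g$ is the number of consecutive sites $(x,g),(x,g+1),\dots$ that belong to $X$. The value $g$ depends only on the sites $(x',k)$ with $x'\le x$ and $x'\ne x$. Thus $G$ has the law of directed last passage times with i.i.d.\ weights, each of which is at least $k$ with probability $p^k$.

For these weights, $G(k,k)/k\to2\sqrt p/(1-\sqrt p)$ in probability \cite[Theorem 1.1]{J}. If $p>1/9$, the limit exceeds $1$. So for some $\eta>0$ we have $T_n\le(2-\eta)n$ with probability tending to $1$. By \eqref{eq:greedy}, $T_n/n$ is bounded in $L^2$. Hence $\E_p[T_n]<2n$ for large $n$, and $\pc^{\mathrm{NEC}}\le1/9$.

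\end{document}
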